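\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newenvironment{num}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\Rpp}{\mathbb{R}_{>0}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Imaginary cones by descent on height]{Imaginary cones of reflection
subgroups\\ by descent on height}
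\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyer proved that the imaginary cone of a Coxeter group contains the imaginary
cone of each of its reflection subgroups. This paper gives an elementary proof,
less than a page long, for arbitrary rank and arbitrary based root systems. It
uses no Tits cone, no limits and no classification of root systems into types.
Short proofs are also given of Dyer's two companion theorems, on uniqueness of
the closed imaginary cone as an invariant cone and on duality between the faces
of the imaginary cone and those of the Tits cone.
\end{abstract}
\maketitle

\section*{}
Let $W$ be a Coxeter group with simple roots $\Pi$. Its imaginary cone $\cZ_W$
consists of the $W$-translates of those non-negative combinations of $\Pi$ which
have non-positive inner product with every simple root. The notion comes from
Kac's description of the imaginary roots of a Kac-Moody algebra
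\cite[Ch 5]{Kac}. It was carried over to Coxeter groups by H\'ee \cite{Hee} and
studied in depth by Dyer \cite{Dy}; see also \cite{Fu}, \cite{DHR}.

The main purpose of this paper is to give a simple proof (Theorem \ref{s2.2}) of
Dyer's theorem \cite[Theorems 6.3 and 12.2(b)]{Dy} that
\[
\cZ_{W'}\seq \cZ_W\qquad\text{for every reflection subgroup $W'$ of $W$.}
\]
For symmetrizable Kac-Moody algebras, an analogous statement about imaginary
roots can be obtained from homomorphisms of Lie algebras (see \cite[\S 2]{CRRRV},
which extends a result of Naito). For general Coxeter groups, the only earlier
proof we know is Dyer's. In finite rank and for a non-singular form, it first
identifies $\ol{\cZ_W}$ with the dual of the Tits cone, treating finite, affine
and indefinite types separately. It then finds a point of least height in the
closure of the $W$-orbit of $z\in\cZ_{W'}$, and shows that this orbit is closed
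and discrete, by means of facial subgroups, shortest coset representatives and
discreteness of $W'$-orbits in the Tits cone of $W'$. Finally, the assumptions on
the rank and the form are removed.

The proof here replaces these steps by one observation. Write $z$ as a positive
combination of a finite set $\Delta$ of positive roots, each of which pairs
non-positively with $z$. A simple reflection which lowers the height of $z$ is
not the reflection in a root of $\Delta$, so it keeps $\Delta$ positive. Since
there are only finitely many positive roots of bounded height, the height of $z$
can be lowered only finitely often. The only facts about root systems which are
quoted in the proof are that each root is positive or negative and that a simple
reflection makes just one positive root negative.

Section \ref{s1} contains the definitions, and Section \ref{s2} contains the
whole proof of the main theorem. The rest of the paper treats the other two
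principal results of \cite{Dy}, under the hypotheses made there. Section
\ref{s3} proves \cite[Theorem 7.6]{Dy}, which characterizes $\ol{\cZ_W}$ among
closed invariant cones, without the density theorem for dihedral limit roots of
Hohlweg, Labb\'e and Ripoll \cite{HLR} on which the original proof rests. Section
\ref{s4} proves \cite[Theorem 10.3]{Dy} on face lattices; there the plan is
Dyer's and only the execution is shorter. No result of \cite{Dy} is assumed.
Ideas taken from it and from other sources are identified in the remarks.
References to \cite{Dy} use the numbering of its 2012 preprint.

\section{Based root systems and their imaginary cones}\label{s1}

\subsection{}\label{s1.1}
Let $V$ be a real vector space with a symmetric bilinear form $\pair{-,-}$. For
$A\seq V$, write $\R A$ for the span of $A$ and $\Rp A$ for the set of finite
non-negative linear combinations of its elements. If $\pair{\al,\al}=1$, put
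$s_\al(v):=v-2\pair{v,\al}\al$.

Fix a subset $\Pi$ of $V$, whose convex hull does not contain $0$, such that
$\pair{\al,\al}=1$ for all $\al\in\Pi$ and
\begin{equation}\label{e:cos}
\pair{\al,\bt}\in(-\infty,-1]\cup\{-\cos(\pi/m)\mid m=2,3,\ldots\}
\end{equation}
for all distinct $\al,\bt\in\Pi$. Let $W$ be the group generated by the $s_\al$
with $\al\in\Pi$, and put $\Phi:=W\Pi$ and $\Phi_+:=\Phi\cap\Rp\Pi$. Then
$(\Phi,\Pi)$ is called a \emph{based root system} of the Coxeter group $W$. The
set $\Pi$ may be infinite or linearly dependent, and the form may be singular.
We use the basic fact (\cite[5.4, 5.6]{Hum}; see \cite[\S 3]{BD} for this
setting) that
\begin{equation}\label{e:perm}
\Phi=\Phi_+\,\dot\cup\,(-\Phi_+),\qquad
s_\al(\Phi_+\sm\{\al\})=\Phi_+\sm\{\al\}\quad\text{for $\al\in\Pi$.}
\end{equation}

\subsection{}\label{s1.2}
A \emph{reflection subgroup} of $W$ is a subgroup $W'$ generated by reflections
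$s_\bt$ with $\bt\in\Phi$. By \cite[(3.3), (4.4)]{Ref}, there is a unique subset
$\Pi_{W'}$ of $\Phi_+$ whose reflections generate $W'$ and whose distinct
elements satisfy \eqref{e:cos}. Put
\[
\cK_{W'}:=\{v\in\Rp\Pi_{W'}\mid \pair{v,\bt}\leq 0
\text{ for all }\bt\in\Pi_{W'}\},\qquad \cZ_{W'}:=W'\cK_{W'}.
\]
The set $\cZ_{W'}$ is the \emph{imaginary cone} of $W'$. Abbreviate
$\cK:=\cK_W$ and $\cZ:=\cZ_W$. The only property of $\Pi_{W'}$ used in Section
\ref{s2} is that it consists of positive roots.

For $I\seq\Pi$, let $W_I$ be generated by the $s_\al$ with $\al\in I$, and put
$\Phi_I:=W_II$. Then $(\Phi_I,I)$ is a based root system, whose set of positive
roots is $\Phi_I\cap\Phi_+$ by \eqref{e:perm}. Objects attached to it carry the
subscript $I$. Since distinct simple roots have non-positive inner product,
\begin{equation}\label{e:par}
\cK_I\seq\cK,\qquad\text{and hence}\qquad \cZ_I\seq\cZ.
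\end{equation}

\section{Inclusion of imaginary cones}\label{s2}

\subsection{}\label{s2.1}
When $\Pi$ is finite, separate $0$ from the convex hull of $\Pi$ to obtain a
linear function $h$ on $\R\Pi$ with $h(\al)\geq 1$ for all $\al\in\Pi$. Call
$h(v)$ the \emph{height} of $v$. The following lemma is well known (see
\cite[Lemma 5.7.1]{K}, \cite[\S 2]{HLR}); a proof is included to make the
argument complete.

\begin{lem}
If $\Pi$ is finite and $M>0$, only finitely many positive roots have height at
most $M$.
\end{lem}

\begin{proof}
Let $\bt=\sum_{\al\in\Pi}c_\al\al$ be such a root, with all $c_\al\geq 0$. Since
$\sum c_\al\leq M$ and $\sum c_\al\pair{\bt,\al}=\pair{\bt,\bt}=1$, some
$\al\in\Pi$ has $\pair{\bt,\al}\geq 1/M$. Unless $\bt$ is simple, $s_\al\bt$ is
then a positive root of height at most $h(\bt)-2/M$. Positive roots have
positive height, so at most $M^2/2$ such steps take $\bt$ to a simple root. This
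leaves finitely many possibilities for $\bt$.
\end{proof}

\subsection{}\label{s2.2}
Part (b) below is the main theorem. No finiteness or non-degeneracy is assumed.

\begin{thm}
\begin{num}
\item Let $\Delta\seq\Phi_+$ and $z\in\Rp\Delta$. If $\pair{z,\bt}\leq 0$ for all
$\bt\in\Delta$, then $z\in\cZ$.
\item If $W'$ is any reflection subgroup of $W$, then $\cZ_{W'}\seq\cZ$.
\end{num}
\end{thm}

\begin{proof}
For (a), shrink $\Delta$ so that it is finite and
$z=\sum_{\bt\in\Delta}c_\bt\bt$ with all $c_\bt>0$. Then $\Delta\seq\Phi_I$ for
some finite $I\seq\Pi$, so by \eqref{e:par} we may assume that $\Pi$ is finite.
Let
\[
D:=\{w\in W\mid w\Delta\seq\Phi_+\},
\]
and note that $1\in D$. If $w\in D$ and $h(wz)\leq h(z)$, then for each
$\bt\in\Delta$ the positive root $w\bt$ has height at most $h(z)/c_\bt$. By Lemma
\ref{s2.1}, only finitely many vectors $wz=\sum c_\bt\, w\bt$ arise in this way.
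We may therefore choose $w\in D$ with $h(wz)$ minimal.

Suppose that $\pair{wz,\al}>0$ for some $\al\in\Pi$. Then $\al\notin w\Delta$,
because $\pair{wz,w\bt}=\pair{z,\bt}\leq 0$ for $\bt\in\Delta$. So
$s_\al w\in D$ by \eqref{e:perm}. But
\[
h(s_\al wz)=h(wz)-2\pair{wz,\al}h(\al)<h(wz),
\]
contrary to the choice of $w$. Thus $\pair{wz,\al}\leq 0$ for all $\al\in\Pi$.
Also $wz\in\Rp\Pi$, since $w\in D$. Hence $wz\in\cK$, which proves (a).

Taking $\Delta=\Pi_{W'}$ in (a) gives $\cK_{W'}\seq\cZ$. As $\cZ$ is
$W$-stable, (b) follows.
\end{proof}

\begin{rem}
Minimizing height over an orbit is the classical way to bring an imaginary root
into $\cK$ (\cite[Ch 5]{Kac}); there, heights are positive integers. Dyer
minimizes over the closure of the orbit \cite[Lemma 6.1]{Dy}, and a bound like
$h(w\bt)\leq h(z)/c_\bt$ occurs in his proof that the orbit is discrete
\cite[Lemma 6.2]{Dy}. The new point is to minimize over $D$ only, and to notice
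that a descent cannot leave $D$. Because of this, nothing need be known in
advance about the full orbit $Wz$, not even that it lies in $\Rp\Pi$. The
estimate $\pair{\bt,\al}\geq 1/M$ in \ref{s2.1} is a familiar device; compare
the proof in \cite[\S 2]{FGLRXZ} that the form is non-positive on the dual of the
Tits cone.
\end{rem}

\section{Closed invariant cones}\label{s3}

\subsection{}\label{s3.1}
From now on assume, as in \cite[\S\S 4--11]{Dy}, that $V$ is finite dimensional,
the form is non-singular and $\Pi$ is finite. Choose $\rho\in V$ with
$h=\pair{\rho,-}$ on $\R\Pi$. A \emph{cone} will mean a convex cone containing
$0$. For $A\seq V$, let $A^\perp$ be its orthogonal space and
$A^*:=\{v\in V\mid\pair{v,A}\seq\Rp\}$; then $A^{**}$ is the smallest closed cone
containing $A$. Put
\[
P:=\Rp\Pi,\qquad \cC:=\Pi^*,\qquad \cX:=W\cC,\qquad \cY:=\bigcap_{w\in W}wP.
\]
The set $\cX$ is the \emph{Tits cone}. We use the following classical facts,
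which apply to each $W_I$ as well as to $W$ (see \cite[Ch V, \S 4]{Bour},
\cite[Ch 5--6]{Hum}, \cite[3.12]{Kac}, and \cite{V}, \cite{K} for linearly
dependent simple roots).
\begin{enumerate}[(i)]
\item $\cX$ is the set of $v\in V$ such that $\pair{v,\bt}<0$ for only finitely
many $\bt\in\Phi_+$. In particular, it is a cone.
\item If $x\in\cC$, then $x-wx\in P$ for all $w\in W$, and the stabilizer of $x$
in $W$ is $W_{\Pi\cap x^\perp}$.
\item $W$ is finite if and only if the Gram matrix of $\Pi$ is positive definite.
\item For $I\seq\Pi$, the shortest element $d$ of a coset $wW_I$ satisfies
$dI\seq\Phi_+$.
\end{enumerate}

\subsection{}\label{s3.2}
The next lemma and its proof are as in \cite[3.1--3.2]{Dy}.

\begin{lem}
One has $\cY=\cX^*$ and $\cZ=\cY\cap-\cX$. In particular, $\cZ$ is a cone
contained in $P$, and $\pair{\cZ,\cX}\seq\Rp$.
\end{lem}

\begin{proof}
Since $P$ is closed, $P=\cC^*$, and so $\cY=\cX^*$. By \ref{s3.1}(ii),
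$wk\in k+P\seq P$ for $k\in\cK$ and $w\in W$. Hence $\cZ\seq\cY\cap-\cX$.
Conversely, if $z\in\cY\cap-\cX$, some $wz$ lies in $-\cC$, and so in
$P\cap-\cC=\cK$.
\end{proof}

\subsection{}\label{s3.3}
Regard $\Pi$ as a graph in which distinct non-orthogonal roots are joined, and
call $W$ \emph{irreducible} if $\Pi$ is connected. Let $I\seq\Pi$ be non-empty
and connected, with Gram matrix $G$. By the Perron-Frobenius theorem, applied to
the non-negative irreducible matrix $2\,\mathrm{Id}-G$, the least eigenvalue
$\lambda_I$ of $G$ is simple and has an eigenvector $(a_\al)_{\al\in I}$ with all
$a_\al>0$ (compare \cite[\S 2]{DHR}). Put $p_I:=\sum_{\al\in I} a_\al\al$, so
that $\pair{p_I,\al}=\lambda_Ia_\al$ for $\al\in I$. If $W_I$ is infinite, then
$\lambda_I\leq 0$ by \ref{s3.1}(iii).

Call a possibly empty subset $I$ of $\Pi$ \emph{special} if $W_L$ is infinite for
every component $L$ of $I$, and then let $p_I$ be the sum of the vectors $p_L$.
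For any $I\seq\Pi$, write $\Rpp I$ for the set of sums
$\sum_{\al\in I}c_\al\al$ with all $c_\al>0$; this is $\{0\}$ if $I=\emptyset$.
Then
\begin{equation}\label{e:pf}
p_I\in\cK_I\cap\Rpp I\qquad\text{if $I$ is special.}
\end{equation}

\subsection{}\label{s3.4}
Let $E$ be the set of \emph{limit roots} \cite{HLR}, that is, of limits
$\eta=\lim\g_n/h(\g_n)$ where the $\g_n$ are distinct positive roots. By Lemma
\ref{s2.1}, $h(\g_n)\to\infty$. So each $\eta\in E$ satisfies $\eta\in P$,
$h(\eta)=1$ and $\pair{\eta,\eta}=0$.

\begin{lem}
\begin{num}
\item $\cY\seq E^{**}$.
\item If $W$ is irreducible and infinite, every non-zero closed $W$-stable cone
$C\seq P$ contains $E$.
\end{num}
\end{lem}

\begin{proof}
Let $x\in E^*$ and $t>0$. If $\pair{x+t\rho,\g}<0$ for infinitely many
$\g\in\Phi_+$, compactness of $\{v\in P\mid h(v)=1\}$ gives $\eta\in E$ with
$\pair{x,\eta}+t\leq 0$, which is impossible. So $x+t\rho\in\cX$, and
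$\pair{y,x+t\rho}\geq 0$ for all $y\in\cY$. Letting $t\to 0$ proves (a).

For (b), put $p:=p_\Pi$. Suppose first that $\lambda_\Pi=0$. The Gram matrix is
then positive semidefinite with one-dimensional kernel, so every isotropic
vector of $\R\Pi$ is a multiple of $p$. Thus $E\seq\Rp p$, and (a) gives
$C\seq\cY\seq\Rp p$. Since $C\neq 0$, we get $C=\Rp p\supseteq E$.

Now suppose that $\lambda_\Pi<0$, so that $\pair{p,v}<0$ for every non-zero
$v\in P$. In particular, $C$ is not orthogonal to $\Pi$. Whenever $u\in\R C$ and
$\al\in\Pi$ are not orthogonal, $\al$ is a multiple of $u-s_\al u\in\R C$. Hence
$\R C$ contains a simple root, and then contains $\Pi$ by connectedness. Let
$\eta=\lim\g_n/h(\g_n)$ be in $E$. As $p\in\R C$ and $\pair{p,\eta}<0$, some
$u\in C$ has $\pair{u,\eta}\neq 0$. Then
\[
\frac{s_{\g_n}u}{h(\g_n)^2}
=\frac{u}{h(\g_n)^2}
-2\Bigl\langle u,\frac{\g_n}{h(\g_n)}\Bigr\rangle\frac{\g_n}{h(\g_n)}
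\longrightarrow -2\pair{u,\eta}\,\eta .
\]
So $C$ contains a non-zero multiple of $\eta$. It is a positive multiple, since
$h\geq 0$ on $C$. Therefore $\eta\in C$.
\end{proof}

\begin{rem}
The proof of (a) is taken from that of \cite[Theorem 5.4]{Dy}, which follows Kac.
Reflecting a fixed vector in roots tending to $\eta$ is also an established idea
(see \cite[5.4, 7.2]{Dy} and \cite[\S 4]{HLR}). The saving in (b) comes from
choosing $u$ after $\eta$, and asking only that $\pair{u,\eta}\neq0$.
\end{rem}

\subsection{}\label{s3.5}
The two parts of the following result are \cite[Theorems 5.1(b) and 7.6]{Dy}.

\begin{thm}
\begin{num}
\item $\ol{\cZ}=\cY$.
\item If $W$ is irreducible and infinite, then $P$ contains exactly one non-zero
closed $W$-stable cone, namely $\ol{\cZ}$.
\end{num}
\end{thm}

\begin{proof}
Every root lies in $\Phi_I$ for some component $I$ of $\Pi$. Hence each
$\eta\in E$ is a limit root of $W_I$ for some component $I$, and this $W_I$ is
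infinite. The closed $W_I$-stable cone $\ol{\cZ_I}\seq\Rp I$ contains
$p_I\neq 0$, so it contains $\eta$ by Lemma \ref{s3.4}(b). Thus $E\seq\ol{\cZ}$,
and $\cY\seq E^{**}\seq\ol{\cZ}\seq\cY$, proving (a).

In (b), $\ol{\cZ}$ is such a cone, by Lemma \ref{s3.2} and \eqref{e:pf}. Any such
cone $C$ satisfies $\cY\seq E^{**}\seq C\seq\cY$ by Lemma \ref{s3.4}.
\end{proof}

\section{Faces of the imaginary and Tits cones}\label{s4}

\subsection{}\label{s4.1}
Keep the assumptions of \ref{s3.1}. A \emph{face} of a cone $C$ is a subcone $F$
such that $a,b\in C$ and $a+b\in F$ imply $a,b\in F$. The faces are closed under
intersection, so they form a complete lattice. Let $C[v]$ be the smallest face
containing $v\in C$. By definition, for $u_1,\ldots,u_n\in C$ and $\e>0$,
\begin{equation}\label{e:face}
v-\e(u_1+\cdots+u_n)\in C\quad\Longrightarrow\quad u_1,\ldots,u_n\in C[v].
\end{equation}
In particular, each face equals $C[v]$ for any point $v$ of its relative
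interior.

Call $I\seq\Pi$ \emph{facial} if $I=\Pi\cap x^\perp$ for some $x\in\cC$. The
faces of the polyhedral cone $P$ are the cones $\Rp I$ with $I$ facial, and their
relative interiors $\Rpp I$ cover $P$. Let $\cW$ be the set of conjugates of the
groups $W_I$ with $I$ special and facial, ordered by inclusion. For $W'\in\cW$,
let $\cX(W'):=\cX\cap\Pi_{W'}^\perp$, which is the set of points of $\cX$ fixed
by $W'$. If $W'=wW_Iw^{-1}$ and $d$ is as in \ref{s3.1}(iv), then $\Pi_{W'}=dI$
by the uniqueness in \ref{s1.2}. Hence
\begin{equation}\label{e:conj}
\cZ_{W'}=w\cZ_I,\qquad \cX(W')=w(\cX\cap I^\perp).
\end{equation}

\subsection{}\label{s4.2}
Since $\pair{\cZ,\cX}\seq\Rp$, the sets $\cZ\cap x^\perp$ for $x\in\cX$ are faces
of $\cZ$, and the sets $\cX\cap z^\perp$ for $z\in\cZ$ are faces of $\cX$. Call
these faces \emph{exposed}. The first lemma computes them, up to the action of
$W$.

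\begin{lem}
\begin{num}
\item If $x\in\cC$ and $I=\Pi\cap x^\perp$, then $\cZ\cap x^\perp=\cZ_I$.
\item If $I\seq\Pi$ and $k\in\cK\cap\Rpp I$, then
$\cX\cap k^\perp=\cX\cap I^\perp$.
\end{num}
\end{lem}

\begin{proof}
In both parts, the inclusion $\supseteq$ is clear. Let $z\in\cZ\cap x^\perp$.
Then $W_Iz\seq P\cap x^\perp=\Rp I$, so $z\in\cY_I$. Also $-z\in\cX\seq\cX_I$ by
\ref{s3.1}(i). Lemma \ref{s3.2} for $W_I$ gives $z\in\cZ_I$, proving (a).

Let $y\in\cX\cap k^\perp$, and choose $w\in W$ with $wy\in\cC$. Write $w=du$ with
$u\in W_I$ and $dI\seq\Phi_+$. By \ref{s3.1}(ii) for $W_I$, we have
$uk\in k+\Rp I$, so $uk=\sum_{\al\in I}c_\al\al$ with all $c_\al>0$. In
\[
0=\pair{wy,wk}=\sum_{\al\in I}c_\al\pair{wy,d\al}
\]
every term is non-negative. Hence $\pair{uy,\al}=\pair{wy,d\al}=0$ for all
$\al\in I$. So $W_I$ fixes $uy$, and $y=uy\in I^\perp$.
\end{proof}

\subsection{}\label{s4.3}
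The second lemma shows that there are no other faces.

\begin{lem}
\begin{num}
\item If $k\in\cK$, then $\cZ[k]=\cZ_I$ for some special facial $I$.
\item If $x\in\cC$, then $\cX[x]=\cX\cap I^\perp$ for some special facial $I$.
\end{num}
\end{lem}

\begin{proof}
For $J\seq\Pi$, let $J_0$ be the union of the components $L$ of $J$ with $W_L$
finite, and let $J_\infty:=J\sm J_0$, which is special. Put
$\sigma_J(v):=\sum_{w\in W_{J_0}}wv$. This vector is fixed by $W_{J_0}$ and lies
in $\R v+\R J_0$, so
\begin{equation}\label{e:avg}
v\in J_\infty^\perp\quad\Longrightarrow\quad \sigma_J(v)\in J^\perp .
\end{equation}

For (a), write $k=\sum_{\al\in I}c_\al\al$ with $I$ facial and all $c_\al>0$. The
vector $k_0:=\sum_{\al\in I_0}c_\al\al$ satisfies
$\pair{k_0,k_0}=\pair{k,k_0}\leq 0$. By \ref{s3.1}(iii), $I_0=\emptyset$; that
is, $I$ is special. By Lemma \ref{s4.2}(a), $\cZ_I$ is a face of $\cZ$, and it
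contains $k$. It remains to show that any $z\in\cZ_I$ lies in $\cZ[k]$.

Put $J:=I\cap k^\perp$ and $p:=p_{J_\infty}$. Since $-p\in\cX\cap k^\perp$, Lemma
\ref{s4.2}(b) gives $p\in I^\perp$. Hence $-z\in\cX\cap p^\perp$, and Lemma
\ref{s4.2}(b), now applied to $p$, gives $z\in J_\infty^\perp$. By \eqref{e:avg},
$\sigma_J(z)\in\R I\cap J^\perp$. For small $\e>0$, the vector
$k-\e\sigma_J(z)$ therefore lies in $\Rpp I$, is orthogonal to $J$ and pairs
negatively with each root of $I\sm J$. So it lies in $\cK_I\seq\cZ$, and
\eqref{e:face} gives $z\in\cZ[k]$.

For (b), put $J:=\Pi\cap x^\perp$ and $I:=J_\infty$. By \ref{s3.1}(iii), there is
$v\in\R J_0$ with $\pair{v,\al}=1$ for all $\al\in J_0$. For small $\e>0$, the
vector $x+\e v$ is orthogonal to $I$ and pairs positively with each root of
$\Pi\sm I$. So $I$ is facial. By Lemma \ref{s4.2}(b),
$\cX\cap I^\perp=\cX\cap p_I^\perp$ is a face of $\cX$, and it contains $x$. If
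$y$ lies in this face, then $\sigma_J(y)\in J^\perp$ by \eqref{e:avg}, so
$x-\e\sigma_J(y)\in\cC$ for small $\e>0$. By \eqref{e:face}, $y\in\cX[x]$.
\end{proof}

\subsection{}\label{s4.4}
The following is \cite[Theorem 10.3]{Dy}. Part (a) says that $(\cZ,\cX)$ is a
dual pair of cones in the terminology of that paper.

\begin{thm}
\begin{num}
\item $\cZ^{**}=\cX^*$, and all faces of $\cZ$ and of $\cX$ are exposed.
\item $W'\mapsto\cZ_{W'}$ is an order isomorphism from $\cW$ onto the complete
lattice of faces of $\cZ$.
\item $W'\mapsto\cX(W')$ is an order anti-isomorphism from $\cW$ onto the
complete lattice of faces of $\cX$.
\item If $W'\in\cW$, then $\cX\cap\cZ_{W'}^\perp=\cX(W')$ and
$\cZ\cap\cX(W')^\perp=\cZ_{W'}$.
\end{num}
\end{thm}

\begin{proof}
Let $I$ be special and facial, say $I=\Pi\cap x^\perp$ with $x\in\cC$. The cones
$\cZ_I$ and $\cX(W_I)$ are orthogonal, and contain $p_I$ and $x$ respectively. By
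Lemma \ref{s4.2},
\[
\cZ_I=\cZ\cap x^\perp,\qquad \cX(W_I)=\cX\cap p_I^\perp .
\]
So both are exposed faces, and (d) holds for $W_I$. Moreover, $W_I$ is the
pointwise stabilizer of $\cX(W_I)$, since it is the stabilizer of $x$. By
\eqref{e:conj}, these assertions extend to every $W'\in\cW$.

Every face of $\cZ$ or $\cX$ is a $W$-translate of some $\cZ[k]$ with $k\in\cK$
or of some $\cX[x]$ with $x\in\cC$, respectively. By Lemma \ref{s4.3}, the maps
in (b) and (c) are therefore surjective. Together with Theorem \ref{s3.5}(a) and
Lemma \ref{s3.2}, this proves (a). Since $\cX(W')$ is the fixed set of $W'$ in
$\cX$ and $W'$ is its pointwise stabilizer, one has $W'\seq W''$ if and only if
$\cX(W')\supseteq\cX(W'')$, for $W',W''\in\cW$. This proves (c), and (b) follows
from (c) and (d).
\end{proof}

\begin{rem}
Lemma \ref{s4.2} corresponds to \cite[3.4, 10.8]{Dy}, and the proof of its part
(b) is essentially Dyer's. Lemma \ref{s4.3} replaces the determination of
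relative interiors in \cite[10.6--10.10]{Dy} by summation over a finite
parabolic subgroup, a device used for another purpose in \cite[2.10]{Dy}. In the
Kac-Moody case, the faces of the Tits cone were found earlier by Looijenga,
Slodowy and Mokler (see \cite[10.3]{Dy} for the history). Mokler \cite{Mok} has
extended the description of both face lattices to linear Coxeter groups which
need not preserve a symmetric form; that generality is not treated here.
\end{rem}

\end{document}
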